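# Covariant Grothendieck duality without a dualizing complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyengar and Krause proved that $\mathrm K(\operatorname{Proj}R)\simeq\mathrm K(\operatorname{Inj}R)$ for a commutative noetherian ring $R$ with a dualizing complex. We show that, after a twist by a derived Azumaya algebra, this equivalence holds if and only if $R$ has Gorenstein formal fibres and every $R/\mathfrak p$ is Gorenstein on a nonempty open set. In particular it holds for every quasi-excellent ring, of any Krull dimension. The twist is trivial exactly when $R$ has a pointwise dualizing complex. We also extend the Iyengar–Krause theorem on totally acyclic complexes to these rings, and prove a converse.

## 1. Introduction

Throughout, $R$ and $S$ are nonzero commutative noetherian rings. We write $\mathrm D^b(R)$ for the derived category of complexes with bounded, finitely generated cohomology. A complex $D\in\mathrm D^b(R)$ is *pointwise dualizing* if every $D_{\mathfrak p}$ is dualizing. In finite Krull dimension this is the same as being dualizing.

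### Previously known results

Suppose $R$ has a dualizing complex $D$. Theorem I of Iyengar and Krause [IK] says that
$$D\otimes_R-:\mathrm K(\operatorname{Proj}R)\longrightarrow\mathrm K(\operatorname{Inj}R)$$
is an equivalence. Their Theorem II describes acyclic complexes modulo totally acyclic ones in terms of $\operatorname{Thick}(R,D)/\operatorname{Thick}(R)$.

The equivalence was recast by Neeman [N3], and extended to schemes by Murfet [Mu] and to coherent rings by Positselski [Po], always using a dualizing complex. Chen [Ch] and Wang–Estrada [WE] obtained versions under Gorenstein hypotheses. For a commutative noetherian ring, those hypotheses make the ring itself dualizing.

Hinich [Hi] proved that excellent henselian local rings have dualizing complexes. Lyu [Ly] proved that quasi-excellent rings have pointwise dualizing complexes étale locally. Both proofs use regularity of the formal fibres.

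Gorenstein injective modules are closed under direct sums when there is a dualizing complex [CFH]. Hua, Li and Zhang [HLZ1] recently showed that this fails for some commutative noetherian rings.

### New results

We say that $R$ **satisfies (G)** if, for every prime $\mathfrak p$:

* **(G1)** the fibres of $R_{\mathfrak p}\to\widehat{R_{\mathfrak p}}$ are Gorenstein;
* **(G2)** $\operatorname{Spec}R/\mathfrak p$ has a nonempty Gorenstein open subset.

Every quasi-excellent ring satisfies (G).

A **dualizing generator** is a complex $C\in\mathrm D^b(R)$ such that every $C_{\mathfrak p}$ is nonzero and has finite injective dimension.

For a dg algebra $A$, let $\mathrm K(\operatorname{Proj}A)$ be the homotopy category of left dg modules whose underlying graded modules are projective. For a ring this is the usual category. A dg $S$-algebra $A$ is called:

* *proper* if it is perfect as a complex over $S$;
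* *derived Azumaya* [To] if it is proper, has support $\operatorname{Spec}S$, and $A\otimes^{\mathbf L}_SA^{\rm op}\to\operatorname{RHom}_S(A,A)$ is a quasi-isomorphism;
* *semi-free* if it is the tensor algebra on a sum $\bigoplus_{n\ge0}V_n$ of free graded modules, with $d(V_n)$ in the subalgebra generated by the $V_i$ for $i<n$.

Every dg algebra has a semi-free resolution.

**Theorem A.** *The following are equivalent.*

* (a) *$R$ satisfies (G).*
* (b) *$R$ has a dualizing generator.*
* (c) *There are a semi-free derived Azumaya $R$-algebra $A$ and a right dg $A$-module $C$, with $R$-injective components, such that*
$$C\otimes_A-:\mathrm K(\operatorname{Proj}A)\longrightarrow\mathrm K(\operatorname{Inj}R)$$
*is an equivalence.*
* (d) *There is a triangle equivalence $\mathrm K(\operatorname{Proj}A)\simeq\mathrm K(\operatorname{Inj}R)$ for some proper semi-free dg algebra $A$ over some $S$.*
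* (e) *Some faithfully flat étale $R$-algebra has a pointwise dualizing complex.*

*In (c), $C$ can be any dualizing generator, and $A\simeq\operatorname{REnd}_R(C)^{\rm op}$.*

Let $\operatorname{dBr}(R)$ be the group of derived Azumaya $R$-algebras up to $R$-linear derived Morita equivalence.

**Theorem B.**

1. *If $R$ satisfies (G), the class $\delta(R)=[\operatorname{REnd}_R(C)^{\rm op}]\in\operatorname{dBr}(R)$ is independent of the dualizing generator $C$.*
2. *Let $\Lambda$ be any associative ring. There is a triangle equivalence $\mathrm K(\operatorname{Proj}\Lambda)\simeq\mathrm K(\operatorname{Inj}R)$ if and only if $R$ satisfies (G) and $\Lambda$ is isomorphic to an Azumaya $R$-algebra of class $\delta(R)$.*
3. *The following are equivalent: $\mathrm K(\operatorname{Proj}R)\simeq\mathrm K(\operatorname{Inj}R)$; $R$ satisfies (G) and $\delta(R)=0$; $R$ has a pointwise dualizing complex.*
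4. *A henselian noetherian local ring has a dualizing complex if and only if its formal fibres are Gorenstein.*

An acyclic complex $X$ of projectives is *totally acyclic* if $\operatorname{Hom}(X,F)$ is acyclic for every projective $F$. An acyclic complex $Y$ of injectives is *totally acyclic* if it lies in
$$\mathcal N(R)=\{Y\in\mathrm K(\operatorname{Inj}R):\operatorname{Hom}_R(E,Y)\text{ is acyclic for every injective }E\}.$$
The cycles of such complexes $Y$ are the *Gorenstein injective* modules.

**Theorem C.** (1) *Let $R$ satisfy (G), and let $C$ be a dualizing generator. Then $\mathrm K_{\rm tac}(\operatorname{Inj}R)$ and $\mathrm K_{\rm ac}(\operatorname{Inj}R)/\mathrm K_{\rm tac}(\operatorname{Inj}R)$ are compactly generated. Up to direct summands, their categories of compact objects are*
$$\mathrm D^b(R)/\operatorname{Thick}(R,C)\qquad\text{and}\qquad\operatorname{Thick}(R,C)/\operatorname{Thick}(R).$$
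*The same holds for projectives, with the opposites of these two categories.*

(2) *For any $R$, the following are equivalent.*

* (i) *$R$ satisfies (G).*
* (ii) *Gorenstein injective modules are closed under direct sums over every module-finite commutative $R$-algebra.*
* (iii) *They are closed under direct sums over $R[x,y]/(x,y)^2$.*
* (iv) *$\mathcal N(R)$ is closed under coproducts.*

The main step is (a)⇒(b). Starting from $C=R$, we repair $C$ at one prime at a time. The obstruction to each repair disappears on replacing $C$ by $C\oplus\Sigma C$, a device due to Thomason [TT]. The passage from $C$ to an equivalence follows the compact-object strategy of [IK].

Azumaya algebras appeared earlier in duality theory in [FFGR] and [YZ, Theorem 1.13]. Those results assume that a Gorenstein module or a two-sided dualizing complex is given.

## 2. Standard facts

Complexes are graded cohomologically. For $M\in\mathrm D^b(R)$, let $\mathsf iM$ be its minimal injective resolution, and put
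$$U(M)=\{\mathfrak p: M_{\mathfrak p}\text{ is zero or has finite injective dimension}\}.$$
This set is stable under generization. We use freely that $\operatorname{RHom}_R(M,N)$ commutes with flat base change for $M,N\in\mathrm D^b(R)$. Orthogonals in triangulated categories are taken with respect to all shifts.

**(F1)** Let $(R,\mathfrak m,k)$ be local and $M\in\mathrm D^b(R)$. Then $\operatorname{RHom}_R(k,M)$ is nonzero if and only if $M\neq0$. It is bounded if and only if $M$ has finite injective dimension.

**(F2)** Let $(R,\mathfrak m,k)\to(S,\mathfrak n,l)$ be flat and local, and let $0\ne M\in\mathrm D^b(R)$. Then $S\otimes M$ has finite injective dimension if and only if $M$ does and $S/\mathfrak mS$ is Gorenstein. This follows from (F1) and
$$\operatorname{RHom}_S(l,S\otimes M)\cong\operatorname{RHom}_{S/\mathfrak mS}(l,S/\mathfrak mS)\otimes_k\operatorname{RHom}_R(k,M).$$

**(F3)** [Ha, Chapter V] A complete local ring has a dualizing complex $D$. The duality $(-)^\dagger=\operatorname{RHom}(-,D)$ of $\mathrm D^b$ preserves supports. It exchanges perfect complexes with complexes of finite injective dimension, and does so after any localization. Thus every object of $\mathrm D^b$ of finite injective dimension is $D\otimes P$, with $P$ perfect and of the same support.

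**(F4)** [Kr1, §2] $\mathrm K(\operatorname{Inj}R)$ is compactly generated, and $\mathsf i$ identifies $\mathrm D^b(R)$ with its compact objects. If $M$ is a bounded complex of finitely generated modules and $Y\in\mathrm K(\operatorname{Inj}R)$, then $\operatorname{Hom}(\mathsf iM,Y)\to\operatorname{Hom}(M,Y)$ is a quasi-isomorphism.

**(F5)** ([Jø]; [N3, §7] in this generality.) Let $\Lambda$ be two-sided noetherian. Let $\mathcal P(\Lambda)$ consist of the bounded above complexes of finitely generated projective right modules with bounded cohomology. Then $\mathrm K(\operatorname{Proj}\Lambda)$ is compactly generated. Its compact objects are the complexes $P^*=\operatorname{Hom}(P,\Lambda)$ with $P\in\mathcal P(\Lambda)$.

**(F6)** (Thomason–Neeman [N2, Theorem 2.1].) Let $\mathcal T$ be compactly generated, let $\mathcal G$ be a set of compact objects, and put $\mathcal L=\operatorname{Loc}(\mathcal G)$. Then:

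* $\mathcal L={}^\perp(\mathcal G^\perp)$ and $\mathcal G^\perp\simeq\mathcal T/\mathcal L$;
* $\mathcal L\cap\mathcal T^c=\operatorname{Thick}(\mathcal G)$;
* if $X\in\mathcal T$ becomes compact in $\mathcal T/\mathcal L$, there is a morphism $P\to X\oplus\Sigma X$ with $P$ compact and cone in $\mathcal L$.

**(F7)** (Hopkins–Neeman [N1].) If $P$ is a perfect $R$-complex with full support, then $R\in\operatorname{Thick}(P)$.

## 3. Existence of dualizing generators

The first two lemmas are variants of known results. See [Ta, Ki] for openness and [Co, Lemma 3.1.5] for boundedness.

**Lemma 3.1.** *Let $C\in\mathrm D^b(R)$ and $\mathfrak p\in U(C)$. For some $f\notin\mathfrak p$, the complex $\operatorname{RHom}_R(R/\mathfrak p,C)_f$ is isomorphic over $(R/\mathfrak p)_f$ to a finite sum of shifts of $(R/\mathfrak p)_f$.*

*Proof.* Put $E^i=\operatorname{Ext}^i_R(R/\mathfrak p,C)$, and let $K$ be the Koszul complex on $n$ generators of $\mathfrak p$. Choose $b$ with $E^i_{\mathfrak p}=0=\operatorname{Ext}^i(K,C)$ for $i\ge b$. After inverting some $f\notin\mathfrak p$, all $H^j(K)$ and all $E^i$ with $i\le b+n$ are free over $R/\mathfrak p$. In particular $E^i=0$ for $b\le i\le b+n$.

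The triangle $\tau^{\le-1}K\to K\to R/\mathfrak p$ gives exact sequences
$$\operatorname{Ext}^{i-1}(\tau^{\le-1}K,C)\to E^i\to\operatorname{Ext}^i(K,C).$$
The complex $\tau^{\le-1}K$ is an iterated extension of copies of $\Sigma^jR/\mathfrak p$ with $1\le j\le n$. So the left term vanishes if $E^{i-2},\dots,E^{i-n-1}$ do. By induction, $E^i=0$ for all $i\ge b$. Finally, a bounded complex with free cohomology is the sum of its shifted cohomology modules. ∎

**Lemma 3.2.** *Let $C\in\mathrm D^b(R)$.*

1. *If $R$ satisfies (G2), then $U(C)$ is open.*
2. *If $U(C)=\operatorname{Spec}R$, then $\operatorname{RHom}_R(-,C)$ preserves $\mathrm D^b(R)$.*
3. *If $C$ is a dualizing generator, then $R$ satisfies (G).*

*Proof.* Take $\mathfrak p$ and $f$ as in Lemma 3.1, and a prime $\mathfrak q\supseteq\mathfrak p$ with $f\notin\mathfrak q$. By adjunction,
$$\operatorname{RHom}_{R_{\mathfrak q}}(k(\mathfrak q),C_{\mathfrak q})\ \text{ is a finite sum of shifts of }\ \operatorname{RHom}_{(R/\mathfrak p)_{\mathfrak q}}(k(\mathfrak q),(R/\mathfrak p)_{\mathfrak q}).\tag{3.1}$$
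The sum is nonempty if $C_{\mathfrak p}\ne0$.

(1) By (3.1) and (G2), $U(C)$ contains a nonempty open subset of $V(\mathfrak p)$ for each $\mathfrak p\in U(C)$. It is also stable under generization. It is therefore open by Nagata's criterion [M1, Theorem 24.2].

(2) By prime filtrations, it suffices to show that each $\operatorname{RHom}(R/\mathfrak p,C)$ is bounded. Suppose $\mathfrak p$ is a maximal counterexample, and take $f$ as above. Then $\operatorname{RHom}(R/(\mathfrak p+fR),C)$ is bounded, so $f$ acts bijectively on $E^i$ for $i\gg0$. Hence $E^i=E^i_f=0$ for $i\gg0$, a contradiction.

(3) Formula (3.1) shows that $(R/\mathfrak p)_f$ is Gorenstein, which is (G2). By (F2), $\widehat{R_{\mathfrak p}}\otimes C$ has finite injective dimension. So does its localization at any prime $\mathfrak Q$. Applying (F2) to $R_{\mathfrak Q\cap R}\to(\widehat{R_{\mathfrak p}})_{\mathfrak Q}$ gives (G1). ∎

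Say that a local ring has **property (L)** if the following holds:

> Whenever $C\in\mathrm D^b$ and $U(C)$ contains all nonmaximal primes, there is a morphism $T\to C\oplus\Sigma C$ in $\mathrm D^b$ such that $H(T)$ has finite length and the cone has finite injective dimension.

**Lemma 3.3.** *A local ring $R$ with Gorenstein formal fibres has property (L).*

*Proof.* Put $\widehat C=\widehat R\otimes C$, and let $V$ be the punctured spectrum of $\widehat R$. Points of $V$ lie over nonmaximal primes of $R$, so (F2) gives $V\subseteq U(\widehat C)$. By (F3), $\widehat C^\dagger|_V$ is perfect, hence compact in $\mathrm D_{\rm qc}(V)$.

The category $\mathrm D_{\rm qc}(V)$ is the quotient of $\mathrm D(\widehat R)$ by the localizing subcategory generated by the Koszul complex on the maximal ideal. So (F6) gives a perfect complex $P$ and a morphism
$$P\to\Sigma^{-1}\widehat C^\dagger\oplus\widehat C^\dagger$$
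whose cone has finite length cohomology. Dualizing gives a triangle
$$T\xrightarrow{\ u\ }\widehat C\oplus\Sigma\widehat C\longrightarrow P^\dagger\longrightarrow\Sigma T$$
with $H(T)$ of finite length.

Viewed over $R$, the complex $T$ lies in $\mathrm D^b(R)$, and $\widehat R\otimes_RT\cong T$. The module $\operatorname{Hom}_{\mathrm D(R)}(T,C\oplus\Sigma C)$ has finite length, so it is unchanged by tensoring with $\widehat R$. Hence $u=\widehat R\otimes u_0$ for some $u_0:T\to C\oplus\Sigma C$ in $\mathrm D^b(R)$. Now $\widehat R\otimes\operatorname{cone}(u_0)\cong P^\dagger$ has finite injective dimension. By (F2), so does $\operatorname{cone}(u_0)$. ∎

**Lemma 3.4.** *Suppose that $U(M)$ is open for all $M\in\mathrm D^b(R)$, and that every $R_{\mathfrak p}$ has property (L). Then $R$ has a dualizing generator.*

*Proof.* Among complexes $C\in\mathrm D^b(R)$ with full support, choose one with $U(C)$ maximal. This is possible because $\operatorname{Spec}R$ is noetherian. Suppose $U(C)\ne\operatorname{Spec}R$, and let $\mathfrak p$ be minimal in the complement.

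Property (L) gives $u:T\to C_{\mathfrak p}\oplus\Sigma C_{\mathfrak p}$. We may assume that its cone is nonzero. To arrange this, add to $T$ the summand $K\otimes E(R/\mathfrak p)$, mapping by zero, where $K$ is a Koszul complex on $\mathfrak p$. Over $R_{\mathfrak p}$, this summand is a bounded complex of injectives with nonzero cohomology of finite length.

For $M,N\in\mathrm D^b(R)$, every morphism $M_{\mathfrak p}\to N_{\mathfrak p}$ lifts to $R$ after multiplication by a unit of $R_{\mathfrak p}$. So the localizations of objects of $\mathrm D^b(R)$ supported in $V(\mathfrak p)$ form a triangulated subcategory of $\mathrm D^b(R_{\mathfrak p})$. It contains $k(\mathfrak p)$, and hence $T$. Thus, up to a unit, $u$ is the localization of a morphism $T'\to C\oplus\Sigma C$ in $\mathrm D^b(R)$ with $\operatorname{Supp}T'\subseteq V(\mathfrak p)$.

Let $C'$ be the cone of this morphism. Outside $V(\mathfrak p)$ it agrees with $C\oplus\Sigma C$. At $\mathfrak p$ it is nonzero and has finite injective dimension. So $C'$ has full support. Since $U(C)\cap V(\mathfrak p)=\emptyset$, we get $U(C')\supseteq U(C)\cup\{\mathfrak p\}$. This contradicts maximality. ∎

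Lemmas 3.2–3.4 prove **(a)⇔(b) in Theorem A**.

**Lemma 3.5.** *Let $R\to R'$ be a faithfully flat map of noetherian rings with Gorenstein fibres. If $R'$ satisfies (G), so does $R$. In particular, a local ring with Gorenstein formal fibres satisfies (G).*

*Proof.* Let $\mathfrak p'$ lie over $\mathfrak p$. The composite $R_{\mathfrak p}\to R'_{\mathfrak p'}\to\widehat{R'_{\mathfrak p'}}$ has Gorenstein fibres. It factors through the faithfully flat map $\widehat{R_{\mathfrak p}}\to\widehat{R'_{\mathfrak p'}}$, which gives (G1).

The Gorenstein locus of $R'/\mathfrak pR'$ is open by Lemma 3.2(1). By (F2), it is the preimage of the Gorenstein locus of $R/\mathfrak p$. A faithfully flat ring map induces a quotient map on spectra, so the latter locus is open. It contains the generic point, which gives (G2).

For the last assertion take $R'=\widehat R$, which satisfies (G) by Lemma 3.2(3). ∎

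## 4. The equivalence

**Lemma 4.1.** *If $C$ is a dualizing generator, then $\operatorname{REnd}_R(C)$ and its opposite are derived Azumaya $R$-algebras.*

*Proof.* By Lemma 3.2(2), $\operatorname{REnd}_R(C)$ lies in $\mathrm D^b(R)$. Fix $\mathfrak p$, and let $D$ be a dualizing complex of $\widehat{R_{\mathfrak p}}$. By (F2) and (F3), there is a perfect complex $P$ with full support such that
$$\widehat{R_{\mathfrak p}}\otimes C\cong D\otimes P,\qquad \widehat{R_{\mathfrak p}}\otimes\operatorname{REnd}_R(C)\simeq\operatorname{REnd}(D\otimes P)\simeq\operatorname{REnd}(P).\tag{4.1}$$
The last two identifications are quasi-isomorphisms of dg algebras, and $\operatorname{REnd}(P)$ is derived Azumaya. For a dg algebra lying in $\mathrm D^b(R)$, each of the three defining conditions can be checked after base change to all the rings $\widehat{R_{\mathfrak p}}$. ∎

Call a dg $S$-algebra $A$ **admissible** if:

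* its components are projective over $S$, and as a complex it is homotopy equivalent to a bounded complex $A_0$ of finitely generated projectives;
* the modules $A\otimes_SX$, for $X\in\mathrm K(\operatorname{Proj}S)$, generate $\mathrm K(\operatorname{Proj}A)$ as a localizing subcategory.

For such $A$, restriction to $\mathrm K(\operatorname{Proj}S)$ is right adjoint to $A\otimes_S-$ and preserves coproducts. So, by (F5), the modules $A\otimes_SP^*$ with $P\in\mathcal P(S)$ are compact generators of $\mathrm K(\operatorname{Proj}A)$.

**Lemma 4.2.** *Ordinary Azumaya algebras and proper semi-free dg algebras are admissible.*

*Proof.* Let $M\in\mathrm K(\operatorname{Proj}A)$. If $A$ is Azumaya, a separability idempotent splits $A\otimes_SM\to M$ as a map of complexes of $A$-modules. This settles the first case.

Now let $A$ be proper and semi-free, and choose bases of the $V_n$. Recursively give each basis element $v$ a positive integer weight, larger than the total weight of every monomial in $dv$. Then $d$ lowers weight, so $A$ is a K-projective complex of free $S$-modules. Since $A$ is perfect, $A_0$ exists.

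Put $\Omega=\ker(A\otimes_SA\to A)$. The exact sequence
$$0\to\Omega\otimes_AM\to A\otimes_SM\to M\to0$$
splits as a sequence of graded $A$-modules, so it gives a triangle.

The graded bimodule $\Omega$ is free on the elements $v\otimes1-1\otimes v$. Those with $v\in V_{\le n}$ generate a dg sub-bimodule. Therefore $\Omega\otimes_AM$ is the union of a chain of graded-split dg submodules with successive quotients $A\otimes_S(V_n\otimes_SM)$, where $V_n$ has zero differential. Such a union is a homotopy colimit. So $\Omega\otimes_AM$, and hence $M$, lies in the localizing subcategory generated by the induced modules. ∎

**Theorem 4.3.** *Let $C$ be a dualizing generator, represented by a bounded below complex of injectives. Let $A$ be an admissible dg $R$-algebra with a quasi-isomorphism of dg algebras $A\to\operatorname{End}_R(C)^{\rm op}$. Then*
$$\mathsf T=C\otimes_A-:\mathrm K(\operatorname{Proj}A)\to\mathrm K(\operatorname{Inj}R)$$
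*is an equivalence.*

*Proof.* As a graded module, $\mathsf TM$ is a summand of a sum of shifts of $C$. So $\mathsf T$ is well defined. It is exact and preserves coproducts. It therefore suffices to show that it takes the compact generators $A\otimes P^*$ to compact generators, and is fully faithful on them.

*Compactness.* Since $P$ is bounded above and $C$ is bounded below,
$$\mathsf T(A\otimes P^*)=C\otimes P^*=\operatorname{Hom}_R(P,C).$$
This is a bounded below complex of injectives. It is compact by Lemma 3.2(2) and (F4).

*Generation.* Let $\mathcal S\subseteq\mathrm D^b(R)$ be the thick subcategory generated by all $\operatorname{RHom}(M,C)$ with $M\in\mathrm D^b(R)$. Suppose $\mathfrak p$ is maximal with $R/\mathfrak p\notin\mathcal S$.

The complex $N=\operatorname{RHom}_R(R/\mathfrak p,C)$ lies in $\mathrm D^b(R/\mathfrak p)$, and $N_{\mathfrak p}\ne0$. Choose cohomology classes of $N$ giving a $k(\mathfrak p)$-basis of $H(N)_{\mathfrak p}$. They define a morphism $F\to N$, where $F$ is a nonempty finite sum of shifts of $R/\mathfrak p$. Its cone is supported on primes strictly containing $\mathfrak p$, so it lies in $\mathcal S$. Then $F$, and hence $R/\mathfrak p$, lies in $\mathcal S$. This contradiction shows that $\mathcal S=\mathrm D^b(R)$.

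*Full faithfulness.* Let $P,Q\in\mathcal P(R)$. On Hom complexes, $\mathsf T$ induces the map
$$\operatorname{Hom}_R(P^*,A\otimes Q^*)\to\operatorname{Hom}_R(P^*,\operatorname{Hom}_R(C,C\otimes Q^*))\tag{4.2}$$
given by the action of $A$ on $C$.

Choose a homotopy equivalence $A_0\to A$, and let $\rho:A_0\to\operatorname{End}(C)$ be the resulting quasi-isomorphism. We have $A_0\otimes Q^*=\operatorname{Hom}(Q,A_0)$ and $C\otimes Q^*=\operatorname{Hom}(Q,C)$. After replacing $A$ by $A_0$, the map (4.2) thus becomes $\operatorname{Hom}(Q,\operatorname{Hom}(P^*,\rho))$. As $Q$ is K-projective, it suffices to show that $\operatorname{Hom}(P^*,\rho)$ is a quasi-isomorphism. That map factors as
$$\operatorname{Hom}(P^*,A_0)=P\otimes A_0\xrightarrow{P\otimes\rho}P\otimes\operatorname{Hom}(C,C)\xrightarrow{\ \theta\ }\operatorname{Hom}(\operatorname{Hom}(P,C),C).$$

The first arrow is a quasi-isomorphism. The second represents the derived Hom-evaluation morphism. Since $P$, $C$ and $\operatorname{RHom}(P,C)$ lie in $\mathrm D^b(R)$, its formation commutes with localization. At each prime, $C$ has finite injective dimension, so Hom-evaluation is an isomorphism there [AF, Lemma 4.4]. ∎

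Taking for $A$ a semi-free resolution of $\operatorname{End}_R(C)^{\rm op}$ proves **(b)⇒(c)**. The implication **(c)⇒(d)** is trivial. The case $A=R$, $C=D$ of Theorem 4.3 is the equivalence of [IK].

We next identify the subcategory generated by $C$.

**Lemma 4.4.** *Let $M\in\mathrm D^b(R)$ and $I=\mathsf iM$. Let $W$ be a specialization-closed set with $W\cup U(M)=\operatorname{Spec}R$. Then $I/\Gamma_WI\in{}^\perp\mathcal N(R)$, where $\Gamma_W$ denotes sections supported in $W$.*

*Proof.* Enlarge $W$ to $\operatorname{Spec}R$ through a continuous transfinite chain $W_\alpha$, at each step adding one prime $\mathfrak p$ that is maximal in the complement. The complexes $\Gamma_{W_\alpha}I/\Gamma_WI$ form a continuous, degreewise split chain. Each successive quotient has terms $E(R/\mathfrak p)^{\mu^i(\mathfrak p,M)}$, where the $\mu^i$ are the Bass numbers. It is bounded because $\mathfrak p\in U(M)$.

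Given a chain map $I/\Gamma_WI\to Y$ with $Y\in\mathcal N(R)$, we construct compatible null-homotopies along the chain. At a limit step, take the union. At a successor step, extend the homotopy arbitrarily using the splitting. The error is a chain map from a bounded complex of injectives to $Y$. It is null-homotopic, so the extension can be corrected. ∎

**Proposition 4.5.** *If $C$ is a dualizing generator, then $\mathcal N(R)=C^\perp$ in $\mathrm K(\operatorname{Inj}R)$. Moreover,*
$$\operatorname{Thick}(C)=\{M\in\mathrm D^b(R):U(M)=\operatorname{Spec}R\}.$$

*Proof.* Lemma 4.4, with $W=\emptyset$, gives $\mathcal N(R)\subseteq C^\perp$. For the converse we show that every injective module $E$ lies in $\operatorname{Loc}(C)$.

Take $A$ as in Theorem 4.3, and a semi-free resolution $X\to\operatorname{Hom}_R(C,E)$ of dg $A$-modules. Then $X\in\operatorname{Loc}(A)$, so $\mathsf TX\in\operatorname{Loc}(C)$. We claim that the adjoint map $\mathsf TX\to E$ is an isomorphism. Test it on the generators $C\otimes P^*$. By Theorem 4.3, we must show that
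$$\operatorname{Hom}_R(P^*,X)\to\operatorname{Hom}_R(P^*,\operatorname{Hom}_R(C,E))$$
is a quasi-isomorphism.

Consider the natural map $P\otimes Y\to\operatorname{Hom}(P^*,Y)$. It is an isomorphism for $Y=\operatorname{Hom}(C,E)$, which is bounded above. It is a quasi-isomorphism for $Y=X$, because $P^*$ is compact and $X$ lies in $\operatorname{Loc}(R)\subseteq\mathrm K(\operatorname{Proj}R)$. The claim follows, since $P\otimes-$ preserves quasi-isomorphisms.

If $U(M)=\operatorname{Spec}R$, Lemma 4.4 now gives $\mathsf iM\in{}^\perp(C^\perp)$. So $M\in\operatorname{Thick}(C)$ by (F6). The reverse inclusion is clear. ∎

## 5. Necessity, and the class $\delta(R)$

No linearity is assumed in the next proposition.

**Proposition 5.1.** *Let $A$ be an admissible dg $S$-algebra or a two-sided noetherian ring. If $\mathsf F:\mathrm K(\operatorname{Proj}A)\to\mathrm K(\operatorname{Inj}R)$ is a triangle equivalence, then $C=\mathsf F(A)$ is a dualizing generator.*

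*Proof.* Let $G$ range over the compact generators: $A\otimes_SP^*$ in the first case, and $P^*$ in the second. We use three properties of $\mathrm K(\operatorname{Proj}A)$.

(α) *If $X$ is compact, then $\operatorname{Hom}_{\mathrm K}(X,\Sigma^iA)=0$ for $i\gg0$.*

It suffices to take $X=G$. The group is then $H^i(P\otimes A_0)$ in the first case and $H^i(P)$ in the second.

(β) *If $X$ is compact and $\operatorname{Hom}_A(X,A)$ is acyclic, then $X=0$.*

For a ring this follows from (F5). In the dg case, the $A$-linear map $A\otimes P^*\to\operatorname{Hom}_S(P,A)$ is a homotopy equivalence over $S$. So $\operatorname{Hom}_A(X,-)$ takes it to a quasi-isomorphism, first for induced $X$ and then for all $X$. The complex
$$\operatorname{Hom}_A(X,\operatorname{Hom}_S(P,A))=\operatorname{Hom}_S(P,\operatorname{Hom}_A(X,A))$$
is acyclic. Thus $X$ has no nonzero morphisms to compact objects, and $X=0$.

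(γ) *For each $G$ and $n$, there is a morphism $G_n\to G$ with cone in $\operatorname{Thick}(A)$ such that $\operatorname{Hom}_{\mathrm K}(A,\Sigma^iG_n)=0$ for $i<n$.*

To obtain $G_n$, replace $P^*$ by its subcomplex $(P^*)^{\ge t}$ for large $t$.

The object $C$ is compact, so it lies in $\mathrm D^b(R)$. Property (α), applied to $\mathsf F^{-1}\mathsf i(R/\mathfrak p)$, gives $U(C)=\operatorname{Spec}R$. Property (β), applied to $\mathsf F^{-1}\mathsf i(R/\mathfrak m)$, gives $C_{\mathfrak m}\neq0$ for all maximal ideals $\mathfrak m$.

Suppose that $C_{\mathfrak q}=0$ for some prime $\mathfrak q$, and choose a maximal ideal $\mathfrak m\supseteq\mathfrak q$. The objects $\mathsf F(G)$ generate $\mathrm D^b(R)$, so $H^j(\mathsf FG)_{\mathfrak q}\ne0$ for some $G$ and $j$. Put $Y_n=\mathsf F(G_n)\in\mathrm D^b(R)$. Then $(Y_n)_{\mathfrak q}\cong(\mathsf FG)_{\mathfrak q}$, so $H^j(Y_n)_{\mathfrak m}\neq0$ for every $n$.

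Let $K$ be the Koszul complex on $e$ generators of $\mathfrak m$, placed in degrees $[-e,0]$, and put $Z_n=K\otimes(Y_n)_{\mathfrak m}$. Its cohomology has finite length, and $H^j(Z_n)\ne0$ by Nakayama's lemma. By (γ), $\operatorname{Ext}^i(C_{\mathfrak m},Z_n)=0$ for $i<n-e$.

Let $s$ be the top degree of $H(C_{\mathfrak m})$, and let $t\le j$ be the bottom degree of $H(Z_n)$. Then
$$\operatorname{Ext}^{t-s}(C_{\mathfrak m},Z_n)=\operatorname{Hom}(H^s(C_{\mathfrak m}),H^t(Z_n))\neq0.$$
Hence $n\le j-s+e$ for all $n$, which is absurd. ∎

This proves **(d)⇒(b)**.

We now use two results of Toën [To]; see also [AG, §§5 and 7].

* Every derived Azumaya $R$-algebra becomes Morita trivial over some faithfully flat étale $R$-algebra.
* There is a natural exact sequence
$$0\to H^2_{\text{ét}}(R,\mathbb G_m)\to\operatorname{dBr}(R)\to H^1_{\text{ét}}(R,\mathbb Z)\to0.\tag{5.1}$$

**Proof of Theorem B.**

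(1) By Proposition 4.5, any two dualizing generators generate the same thick subcategory. So their endomorphism dg $R$-algebras are derived Morita equivalent [Ke].

(2) Suppose $\mathsf F$ is such an equivalence. Then $C=\mathsf F(\Lambda)$ is compact, so $\Lambda^{\rm op}\cong\operatorname{End}_{\mathrm D(R)}(C)$ is module-finite over $R$. Thus $\Lambda$ is noetherian, and $C$ is a dualizing generator by Proposition 5.1. Also $\operatorname{Ext}^i(C,C)=0$ for $i\neq0$, so $\Lambda\simeq\operatorname{REnd}_R(C)^{\rm op}$.

In (4.1), choose $P$ minimal, with extreme nonzero terms in degrees $a\le b$. Nakayama's lemma gives $H^{b-a}(\operatorname{End}P)\ne0$, so $a=b$. Therefore
$$\widehat{R_{\mathfrak p}}\otimes C\cong\Sigma^{-a}D^{\oplus r},\qquad\widehat{R_{\mathfrak p}}\otimes\Lambda\cong M_r(\widehat{R_{\mathfrak p}}),\qquad r\geq 1.\tag{5.2}$$
So $\Lambda$ is Azumaya, and its class is $\delta(R)$.

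Conversely, take $C$ and $A$ as in Theorem 4.3, and let $\Lambda$ be Azumaya of class $[A]$. Then there is a dg $A$-$\Lambda$-bimodule $X$ which is a compact generator of $\mathrm D(A)$ and satisfies $\Lambda^{\rm op}\simeq\operatorname{REnd}_A(X)$.

The functor $C\otimes^{\mathbf L}_A-$ is fully faithful on $\operatorname{Thick}(A)$. Hence $C'=C\otimes_A^{\mathbf L}X$ satisfies $\operatorname{Thick}(C')=\operatorname{Thick}(C)$ and $\Lambda^{\rm op}\simeq\operatorname{REnd}_R(C')$. Represent $C'$ by a bounded below complex of injective right $\Lambda$-modules. These are injective over $R$, because $\Lambda$ is flat over $R$. Now apply Lemma 4.2 and Theorem 4.3.

(3) A pointwise dualizing complex is a dualizing generator with endomorphism algebra $R$. It therefore gives (G) and $\delta(R)=0$. These give the equivalence, by (2).

Given an equivalence, apply the proof of (2) with $\Lambda=R$. Commutativity forces $r=1$ in (5.2). Then each $\operatorname{Ext}^*(k(\mathfrak p),C_{\mathfrak p})$ is one-dimensional, so $C_{\mathfrak p}$ is dualizing [Ha, V.3.4].

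(4) Necessity follows from Lemma 3.2(3). Conversely, let $(R,\mathfrak m,k)$ be henselian with Gorenstein formal fibres. It satisfies (G) by Lemma 3.5.

Since $R$ is henselian, $H^1_{\text{ét}}(R,\mathbb Z)=H^1_{\text{ét}}(k,\mathbb Z)=0$, and $H^2_{\text{ét}}(R,\mathbb G_m)\cong H^2_{\text{ét}}(k,\mathbb G_m)$ by [Gr, Théorème 11.7]. By (5.1), the map $\operatorname{dBr}(R)\to\operatorname{dBr}(k)$ is injective. By (4.1), it kills $\delta(R)$. So $\delta(R)=0$, and (3) applies. ∎

**End of the proof of Theorem A.** Assume (b), and choose a faithfully flat étale algebra $R'$ over which $\delta(R)$ becomes trivial. By (F2), $R'\otimes C$ is a dualizing generator for $R'$. So $\delta(R')=0$, and Theorem B(3) gives (e). Finally, (e)⇒(a) follows from Lemmas 3.2(3) and 3.5. ∎

**Example 5.2 (dg algebras are necessary).** Let $R$ be local, and suppose that $\mathrm K(\operatorname{Inj}R)\simeq\mathrm K(\operatorname{Proj}\Lambda)$ for some ring $\Lambda$. By (5.2), $\operatorname{RHom}(R/\mathfrak p,C)_{\mathfrak p}$ has cohomology in a single degree, for each prime $\mathfrak p$.

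Write $\widehat C\cong\Sigma^{-a}D^{\oplus r}$ with $D$ normalized. By flat base change, that degree equals $a-\dim\widehat R/\mathfrak Q$ for every prime $\mathfrak Q$ minimal over $\mathfrak p\widehat R$. So every $\widehat R/\mathfrak p\widehat R$ is equidimensional, and $R$ is universally catenary [M1, §31].

Now take Nagata's two-dimensional quasi-excellent local domain that is not universally catenary [M2, §§14 and 34]. Theorem A(c) applies to it. But $\mathrm K(\operatorname{Inj}R)$ is not equivalent to $\mathrm K(\operatorname{Proj}\Lambda)$ for any ring $\Lambda$.

## 6. Total acyclicity

### Proof of Theorem C(1)

Take $C$ and $A$ as in Theorem 4.3, and a resolution $Q\to C$ with $Q\in\mathcal P(R)$. The acyclic complexes form $\{\mathsf iR\}^\perp$ in $\mathrm K(\operatorname{Inj}R)$, and $\{R\}^\perp$ in $\mathrm K(\operatorname{Proj}R)$. We claim that
$$\mathrm K_{\rm tac}(\operatorname{Inj}R)=\{\mathsf iR,C\}^\perp,\qquad\mathrm K_{\rm tac}(\operatorname{Proj}R)=\{R,Q^*\}^\perp.\tag{6.1}$$
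The first equality follows from Proposition 4.5.

For the second, let $X\in\mathrm K(\operatorname{Proj}R)$. The resolution $Q\to C$ is a cycle in $C\otimes Q^*$, so it defines a natural map $\operatorname{Hom}(Q^*,X)\to C\otimes X$. For $X=P^*$, this is the quasi-isomorphism $\operatorname{Hom}(P,Q)\to\operatorname{Hom}(P,C)$. By (F5), it is a quasi-isomorphism for all $X$. It remains to show that $C\otimes X$ is acyclic if and only if $\operatorname{Hom}(X,F)$ is acyclic for all projective $F$.

If $F$ is a bounded complex of projectives, then $C\otimes F$ is a bounded below complex of injectives. So Theorem 4.3 gives
$$\operatorname{Hom}_R(X,A_0\otimes F)\simeq\operatorname{RHom}_R(C\otimes X,C\otimes F).\tag{6.2}$$
If $C\otimes X$ is acyclic, both sides vanish. Since $R\in\operatorname{Thick}(A_0)$ by (F7), $\operatorname{Hom}(X,F)$ is acyclic.

Conversely, suppose that $\operatorname{Hom}(X,F)$ is acyclic for all projective $F$. Then the left side of (6.2) always vanishes. Take for $F$ a bounded projective resolution of the Čech complex on generators of a maximal ideal $\mathfrak m$; compare [HLZ2]. By (4.1) and local duality,
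$$C\otimes F\cong\mathbf R\Gamma_{\mathfrak m}C\cong E(R/\mathfrak m)\otimes_{\widehat{R_{\mathfrak m}}}P,$$
where $P$ is perfect with full support. By (F7), $E(R/\mathfrak m)\in\operatorname{Thick}(C\otimes F)$. So $\operatorname{Hom}(C\otimes X,E(R/\mathfrak m))$ is acyclic for every $\mathfrak m$, and $C\otimes X$ is acyclic. This proves (6.1).

Now apply [IK, Proposition 1.7]. It states that, for sets $\mathcal B\subseteq\mathcal C$ of compact objects in a compactly generated category $\mathcal T$, the categories $\mathcal C^\perp$ and $\mathcal B^\perp/\mathcal C^\perp$ are compactly generated. Up to summands, their compact objects are $\mathcal T^c/\operatorname{Thick}(\mathcal C)$ and $\operatorname{Thick}(\mathcal C)/\operatorname{Thick}(\mathcal B)$. Together with (6.1), (F4) and (F5), this gives the result. ∎

### Proof of Theorem C(2)

**(i)⇒(ii).** Let $R'$ be module-finite over $R$, and put $C'=\operatorname{RHom}_R(R',C)$. By Lemma 3.2(2), $C'\in\mathrm D^b(R')$. For a prime $\mathfrak q$ over $\mathfrak p$,
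$$\operatorname{RHom}_{R'_{\mathfrak q}}(k(\mathfrak q),C'_{\mathfrak q})\cong\operatorname{RHom}_{R_{\mathfrak p}}(k(\mathfrak q),C_{\mathfrak p})$$
is bounded and nonzero. So $C'$ is a dualizing generator. By (6.1), $\mathrm K_{\rm tac}(\operatorname{Inj}R')$ is closed under coproducts.

**(ii)⇒(iii)** is trivial.

**(iii)⇒(iv).** Put $B=\mathbb Z[x,y]/(x,y)^2$, $B^\vee=\operatorname{Hom}_{\mathbb Z}(B,\mathbb Z)$ and $R'=B\otimes_{\mathbb Z}R$. Choose a nonzero free abelian group $V$ and an isomorphism $(\alpha,\beta):V\to V\oplus V$. Let $X$ be the complex with $B\otimes V$ in every degree and differential $x\alpha+y\beta$. (One-periodic complexes are also used for the counterexamples in [HLZ1, GD].)

The complex $X$ is acyclic, hence contractible over $\mathbb Z$. In each degree, the cohomology of $B^\vee\otimes_BX$ is the kernel of the surjection $V^2\to V$, $(v,w)\mapsto\alpha v+\beta w$. This kernel is nonzero and free. So $B^\vee\otimes_BX$ is homotopy equivalent over $\mathbb Z$ to a sum of shifts of $\mathbb Z$ in which every shift occurs.

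For $Y\in\mathcal N(R)$, put $\Phi Y=\operatorname{Hom}_{\mathbb Z}(X,Y)$. This is an acyclic complex of injective $R'$-modules. The complex
$$\operatorname{Hom}_B(B^\vee,\Phi Y)=\operatorname{Hom}_{\mathbb Z}(B^\vee\otimes_BX,Y)$$
is homotopy equivalent over $R$ to a product of shifts of $Y$, with $Y$ as a factor.

Every injective $R'$-module is a summand of $B^\vee\otimes_{\mathbb Z}E$ for some injective $R$-module $E$. Also
$$\operatorname{Hom}_{R'}(B^\vee\otimes E,-)=\operatorname{Hom}_R(E,\operatorname{Hom}_B(B^\vee,-)).$$
Hence $\Phi Y$ is totally acyclic.

Let $(Y_i)$ be a family in $\mathcal N(R)$. By (iii), the acyclic complex $\bigoplus\Phi Y_i$ has Gorenstein injective cycles, so it is totally acyclic. Thus $\operatorname{Hom}_R(E,\bigoplus_i\operatorname{Hom}_B(B^\vee,\Phi Y_i))$ is acyclic. So is its homotopy retract $\operatorname{Hom}_R(E,\bigoplus Y_i)$.

**(iv)⇒(i).** We verify the hypotheses of Lemma 3.4.

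Let $\mathcal W(R)$ be the localizing subcategory of $\mathrm K(\operatorname{Inj}R)$ generated by the modules $E(R/\mathfrak p)$, so that $\mathcal N(R)=\mathcal W(R)^\perp$. By Bousfield localization [Kr2, §7.2], each $Z$ lies in a triangle
$$\mathsf WZ\to Z\to\mathsf LZ\to\Sigma\mathsf WZ,\qquad\mathsf WZ\in\mathcal W(R),\quad\mathsf LZ\in\mathcal N(R).$$
It follows that $\mathcal W(R)={}^\perp\mathcal N(R)$, and that $Z\in\mathcal W(R)$ if and only if $Z\to\mathsf LZ$ is zero.

*Step 1: $\mathcal N(R)$ is closed under tensoring with bounded complexes $F$ of flat modules.*

Let $F'\to F$ be a bounded above projective resolution. Then $Y\otimes F'\in\operatorname{Loc}(Y)$. For a finitely generated module $M$, the functor $\operatorname{Hom}(M,-)$ takes $Y\otimes F'\to Y\otimes F$ to the quasi-isomorphism $\operatorname{Hom}(M,Y)\otimes F'\to\operatorname{Hom}(M,Y)\otimes F$. So $Y\otimes F'\cong Y\otimes F$ by (F4), and (iv) gives the claim.

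A complex of injective $R_{\mathfrak p}$-modules lies in $\mathcal N(R_{\mathfrak p})$ if and only if it lies in $\mathcal N(R)$. Hence $R_{\mathfrak p}$ inherits (iv), and localization maps $\mathcal N(R)$ into $\mathcal N(R_{\mathfrak p})$.

*Step 2: if $(R,\mathfrak m,k)$ is local and $M\in\mathrm D^b(R)$, then $\mathsf iM\in\mathcal W(R)$ if and only if $M$ has finite injective dimension.*

"If" is clear. Put $E=E(k)$, and let $K_n$ be the cohomological Koszul complex on the $n$th powers of generators of $\mathfrak m$. The complexes $K_n\otimes E$ have finite length cohomology, so they are compact. Their homotopy colimit is $E$, so they generate $\operatorname{Loc}(E)$.

For $\mathfrak q\ne\mathfrak m$, the complex $K_1\otimes E(R/\mathfrak q)$ is contractible. So $\mathsf iM\in\mathcal W(R)$ implies $K_1\otimes\mathsf iM\in\operatorname{Loc}(E)$. By (F6), $K_1\otimes M$ lies in the thick subcategory generated by the $K_n\otimes E$, and so has finite injective dimension. Since $\operatorname{RHom}(k,K_1\otimes M)$ is a sum of shifts of $\operatorname{RHom}(k,M)$, the same holds for $M$.

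*Step 3: $U(M)$ is open for every $M\in\mathrm D^b(R)$.*

Let $\eta:\mathsf iM\to\mathsf L\mathsf iM$ be the canonical map. By Steps 1 and 2, $\eta_{\mathfrak p}=0$ if and only if $\mathfrak p\in U(M)$. By (F4), $\operatorname{Hom}_{\mathrm K}(\mathsf iM,-)$ commutes with localization. So $U(M)$ is the complement of $V(\operatorname{ann}\eta)$.

*Step 4: every $R_{\mathfrak p}$ has property (L).*

By Step 1 we may assume that $(R,\mathfrak m,k)$ is local. Put $\Gamma=\Gamma_{\mathfrak m}$, and let $\mathcal T$ be the homotopy category of complexes of $\mathfrak m$-torsion injectives. For $Y\in\mathcal T$ and a finitely generated module $M$, we have $\operatorname{Hom}(M,Y)=\varinjlim\operatorname{Hom}(M/\mathfrak m^nM,Y)$. So $\mathsf ik$ is a compact generator of $\mathcal T$, by (F4). In particular, compact objects of $\mathcal T$ have finite length cohomology.

We claim that $\mathcal T\cap E^\perp\subseteq\mathcal N(R)$. For $Y\in\mathcal T\cap E^\perp$, consider the triangle $\Gamma\mathsf WY\to Y\to\Gamma\mathsf LY$. Its first term lies in $\operatorname{Loc}(E)$, so $Y$ is a summand of $\Gamma\mathsf LY$. Let $\check C$ be the Čech complex on generators of $\mathfrak m$. For an injective module $J$, the augmented complex $\Gamma J\to\check C\otimes J$ is split exact. Hence $\Gamma\mathsf LY\cong\check C\otimes\mathsf LY$, which lies in $\mathcal N(R)$ by Step 1. This proves the claim.

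Now let $U(C)$ contain all nonmaximal primes, and put $I=\mathsf iC$. Lemma 4.4 gives $I/\Gamma I\in\mathcal W(R)$. By the claim, $\operatorname{Hom}_{\mathrm K}(\Gamma I,Y)=\operatorname{Hom}_{\mathrm K}(I,Y)$ for all $Y\in\mathcal T\cap E^\perp$. This subcategory is closed under coproducts and is equivalent to $\mathcal T/\operatorname{Loc}(E)$. So $\Gamma I$ becomes compact in that quotient.

By (F6), there is a compact $T\in\mathcal T$ and a morphism $T\to\Gamma I\oplus\Sigma\Gamma I$ with cone in $\operatorname{Loc}(E)$. By the octahedral axiom, the cone of $T\to I\oplus\Sigma I$ lies in $\mathcal W(R)$. It has finite injective dimension by Step 2. This is property (L).

Lemmas 3.4 and 3.2(3) now give (G). ∎
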